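\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\textsc{An explicit integral basis of every pure number field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\Q(\sqrt[n]{a})$ have degree $n$ over $\Q$. We give a triangular integral basis of $K$ in closed form, with no further condition on the integers $n$ and $a$. This removes the hypothesis of Jakhar, Khanduja and Sangwan that no prime $p$ dividing both $n$ and $a$ divides $v_p(a)$. As applications we obtain the discriminant of $K$, the structure of its ring of integers modulo $\Z[\sqrt[n]{a}]$, and the exact period of the basis as $a$ varies. The construction also works over every number field whose discriminant is prime to $n$.
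\end{abstract}

\section{\textsc{Introduction and Statement of Results}}

The ring of integers $A_K$ of a given number field $K$ can be found by an algorithm, but formulas valid for a whole family of fields are harder to come by. A classical test case is the family of pure fields $K=\Q(\theta)$, where $\theta$ is a root of an irreducible polynomial $x^n-a\in\Z[x]$. Degree three was settled by Dedekind \cite{Ded} in 1900, prime degree by Westlund \cite{Wes} in 1910, and degree four by Funakura \cite{Fun} in 1984. In 2017, Ga\'al and Remete \cite{GR} showed that for squarefree $a$ the integral basis depends periodically on $a$; see also \cite{Rem}. In 2020, Jakhar, Khanduja and Sangwan \cite{JKS} constructed an integral basis in arbitrary degree under the hypothesis
\begin{equation}\tag{H}
\text{for every prime } p\mid n,\quad v_p(a)=0\ \text{ or }\ p\nmid v_p(a).
\end{equation}
They deduced that $n\prod_{p\mid n}p$ is a period for squarefree $a$. Nguyen-Dang \cite{ND}, also working under (H), proved that this period is minimal.

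Without (H), the degrees $8$, $9$ and $12$ have been treated individually \cite{EG,JS,JK}. For prime power degree, Kraemer \cite{Kra} describes the ring of integers by means of $p$-maximal subrings and computes its discriminant. The ramification of the associated Kummer extensions is studied in \cite{CM,Sha,Viv,Obu}.

In this paper we remove (H) in every degree and at every prime, including $2$. Both the numerators and the denominators of our basis are given by closed formulas. The proofs are self-contained. In particular the discriminant, which is an input in \cite{JKS}, comes out here as a consequence.

Several ingredients are borrowed. The polynomials $\eta_j$ below and the passage from local to global bases follow \cite{JKS,Rem}. Reduced bases made of products of a few polynomials belong to the theory of Okutsu frames \cite{GMN}, and Stainsby's MaxMin principle \cite{Sta} suggested the order in which our factors are multiplied. The sums defining $\phi_\pi$ and $\chi$ imitate Abhyankar's expansion of an Artin--Schreier root \cite{Abh}. The new point is that all the required polynomials and their valuations can be written down for all $n$ and $a$ at once.

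\medskip
\noindent\textbf{Notation.} Fix a prime $p$ and a finite unramified extension $F$ of $\Q_p$, with valuation ring $A_F$. For pure fields only $F=\Q_p$ is needed. Let $v$ be the valuation of $\overline F$ with $v(p)=1$, and let $W\subset\overline F$ be the group of roots of unity of order prime to $p$. Roots of $p$-power index of an element of $W\cup\{0\}$ are always taken in $W\cup\{0\}$, where they are unique. For $0\ne a\in A_F$ put
\[
s=v(n),\quad t=v(a),\quad c=\min\{s,v(t)\},\quad \tau=t/p^c,\quad N=p^{s-c},\quad n_j=n/p^j .
\]
Thus $c=s$ when $t=0$, and $p\nmid\tau$ when $N>1$. Write
\[
a=B^{p^c}u,\qquad B\in p^\tau(W\cap F),\qquad u\equiv1\pmod p,\qquad r=v(u-1)-1 .
\]
For $F=\Q_p$, the unit $B/p^\tau$ is the Teichm\"uller representative of $a/p^t$, and $r=v((a/p^t)^{p-1}-1)-1$. Introduce the polynomials
\[
X=x^{n_s},\qquad y=X^N/B,\qquad z=y-1,
\]
so that $x^n-a=B^{p^c}(y^{p^c}-u)$. We regard polynomials as functions on the set of roots of $x^n-a$ in $\overline F$. At every root, $v(X)=\tau/N$ and $v(z)>0$.

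A \emph{monomial} is an expression $CX^j$ with $C\in F^*$ and $j\in\Z$. A family of polynomials $H_i\in F[X]$ with rational \emph{weights} $\lambda_i$ is called \emph{reduced} on a set $\Theta$ of roots if the following two conditions hold.
\begin{itemize}
\item[(i)] $v(H_i)\ge\lambda_i$ on $\Theta$ for all $i$.
\item[(ii)] If $I$ is a nonempty set of indices and $M_i$ $(i\in I)$ are monomials for which $v(M_i)+\lambda_i$ has a common value $\mu$, then $v(\sum_{i\in I}M_iH_i)=\mu$ at some point of $\Theta$.
\end{itemize}
Our basis is assembled from the reduced families provided by the next two lemmas.

\medskip
\noindent\textbf{Standard families.} Let $q\ge1$ be a power of $p$ and let $e\in\{1,p-1\}$. Let $\Pi\subset\overline F$ be a nonempty finite set, stable under $\mathrm{Gal}(\overline F/F)$, such that $\pi^e\in pW$ for all $\pi\in\Pi$ and $e$ divides $f=|\Pi|$. Put $\ell=2$ if $eq=p$, $N>1$ and some $\pi\in\Pi$ satisfies $\pi\equiv-\tau p\pmod{p^2}$. Otherwise put $\ell=1$. We call $(q,e,\Pi)$ \emph{admissible} if $\ell=1$, or if $p$ is odd and $f=1$.

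For $\pi\in\Pi$ let $\omega_\pi=(\pi^{e\tau}/B)^{1/N}\in W$. For $\sigma\in\frac1N\Z$ define
\begin{equation}\label{mono}
[\sigma]_\pi=\pi^j(\omega_\pi X)^i,\qquad\text{where } e\tau i+Nj=N\sigma,\quad i,j\in\Z,\quad 0\le i<N .
\end{equation}
This has valuation $\sigma/e$ at every root.

The \emph{standard family} $(H_i,\lambda_i)_{0\le i<fq}$ of an admissible triple has weights $\lambda_i=i/(eq)+G_i$, with $H_i$ and $G_i$ as follows. If $q=1$ or $N=1$, put $H_i=z^i$ and $G_i=0$. Otherwise define $k$ by $q^{k-1}\le N<q^k$ and put $P=q^k/N$. For $\pi\in\Pi$ let $\gamma\in W$ be determined by the congruence modulo $p$
\[
\gamma\equiv\begin{cases}
-1/(e\tau)&\text{if } eq>p,\\
-1/\tau-p/\pi&\text{if } eq=p,\ \ell=1,\\
-1/(2\tau^2)&\text{if } \ell=2 .
\end{cases}
\]
Put $\sigma_1=1/q$ and $\gamma_1=1$, and for $j\ge2$ put
\[
\sigma_j=\frac1q+\ell\Big(\frac1{q^2}+\dots+\frac1{q^j}\Big),\qquad
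\gamma_j=\ell^{\,j-2}\gamma^{1/q+\dots+1/q^{j-1}} .
\]
The two basic polynomials are
\begin{equation}\label{phipsi}
\phi_\pi=z-\sum_{j=1}^{k-1}\gamma_j[\sigma_j]_\pi,\qquad
\psi_\pi=\phi_\pi^P-\gamma_k^P[P\sigma_k]_\pi .
\end{equation}
Write $i=i_0+f(i_1+Pi_2)$ with $0\le i_0<f$, $0\le i_1<P$, $0\le i_2<q/P$, and set
\begin{equation}\label{Hi}
H_i=z^{i_0}\prod_{\pi\in\Pi}\phi_\pi^{i_1}\psi_\pi^{i_2},\qquad
G_i=\frac1e\left((i_1+Pi_2)\Big(\sigma_k-\frac1q\Big)+\frac{\ell i_2}{qN}\right).
\end{equation}
The Galois group permutes the factors of the product, so $H_i\in F[X]$.

\begin{lemma}\label{L1}
Let $(q,e,\Pi)$ be admissible. Let $\Theta$ be a set of roots at each of which $y^q\equiv1+\pi\pmod{\pi^2}$ for some $\pi\in\Pi$, and suppose that every $\pi\in\Pi$ occurs. Then $v(z)=1/(eq)$ on $\Theta$, and the standard family is reduced on $\Theta$.
\end{lemma}

\noindent\textbf{The terminal family.} Put
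\[
h=\begin{cases}\min\{r,c\}&\text{if } p>2,\\ \max\{0,\min\{r-1,c-2\}\}&\text{if } p=2,\end{cases}
\qquad
\kappa=\begin{cases}0&\text{if } c=0,\\ c+2&\text{if } p=2,\ 0<c<s,\\ c+1&\text{otherwise,}\end{cases}
\]
and $Q=p^{c-h}$. Choose $b\in 1+pA_F$ with $b^{p^h}\equiv u\pmod{p^\kappa}$, requiring $b\equiv1\pmod4$ if $p=2$ and $h>0$. There is a unique such element $b_0$ with $b_0^{p^h}=u$. When $F=\Q_p$ one may take $b\in\Z$.

The \emph{terminal family} $(H_i^*,\lambda_i^*)_{0\le i<Q}$ is defined by the following list.
\begin{itemize}
\item[(T1)] $Q=1$: the polynomial $1$, with weight $0$.
\item[(T2)] $Q>1$ and $v(b-1)=1$, case (T5) excepted: the standard family of $(Q,1,\{p\beta\})$, where $\beta\in W$ and $\beta\equiv(b-1)/p\pmod p$.
\item[(T3)] $p=2$, $Q\ge4$, $v(b-1)=2$: the standard family of $(Q/2,1,\{2\beta_1,2\beta_2\})$, where $\beta_1,\beta_2\in W$ are the solutions of $\beta^2+\beta\equiv(b-1)/4\pmod2$.
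\item[(T4)] $Q=2$, $b\equiv1\pmod4$: the polynomials $1,z$, with weights $0,1$.
\item[(T5)] $Q=2$, $N>1$, $b\equiv-1\pmod4$: the polynomials $1,\chi$, with weights $0,\lambda_\chi$.
\item[(T6)] $Q=4$, $N=1$, $b\equiv1\pmod8$: the polynomials $1,z,z^2,(y^2+1)z$, with weights $0,\frac12,1,2$.
\item[(T7)] $Q=4$, $N>1$, $b\equiv1\pmod8$: the polynomials $1,z,z\chi,(y^2-1)\chi$, with weights $0,\frac12,\frac32,1+\lambda_\chi$.
\end{itemize}
To define $\chi$, let $\delta\in W\cup\{0\}$ be congruent modulo $2$ to $(b+1)/4$ in (T5) and to $(b-1)/8$ in (T7). Using \eqref{mono} with $e=1$ and $\pi=2$, put
\[
\chi=y+1+[\tfrac12]_2-\sum_{j=1}^{s-c}\delta^{1/2^j}[\tfrac32-2^{-j}]_2,\qquad
\lambda_\chi=\begin{cases}\frac32&\text{if }\delta=0,\\ \frac32-\frac1{2N}&\text{if }\delta\ne0 .\end{cases}
\]

\begin{lemma}\label{L2}
Exactly one of the cases {\rm(T1)--(T7)} occurs, and the terminal family is reduced on the set of roots at which $y^Q=b_0$.
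\end{lemma}

\noindent\textbf{The basis.} For $0\le j\le h$ define the polynomial
\[
\eta_j=\frac{y^{p^c}-b^{p^h}}{y^{p^{c-j}}-b^{p^{h-j}}}.
\]
For $0\le j<h$ put $E_j=(p-1)p^{c-j-1}$, and let $(H_i^{(j)},\lambda_i^{(j)})_{0\le i<E_j}$ be the standard family of
\begin{equation}\label{cyc}
\big(p^{c-j-1},\ p-1,\ \{\pi:\pi^{p-1}=(-1)^pp\}\big).
\end{equation}
Here $eq=E_j\neq p$, so $\ell=1$. Define polynomials $U_J$ and weights $\nu_J$ for $0\le J<p^c$ by $U_0=1$, $\nu_0=0$ and
\begin{align}
U_J&=z\eta_jH_i^{(j)},&\nu_J&=j+1/E_j+\lambda_i^{(j)}&&\text{for } J=p^c-p^{c-j}+1+i,\label{Ucyc}\\
U_J&=\eta_hH_i^*,&\nu_J&=h+\lambda_i^*&&\text{for } J=p^c-Q+i,\label{Uter}
\end{align}
where $0\le j<h$ and $0\le i<E_j$ in \eqref{Ucyc}, and $1\le i<Q$ in \eqref{Uter}. Finally, for $0\le m<n$ and $J=\lfloor m/n_c\rfloor$, set
\begin{equation}\label{Phi}
\Phi_{p,m}=x^{m-n_cJ}B^JU_J,\qquad w_{p,m}=\frac{mt}{n}+\nu_J .
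\end{equation}
If $c=0$, and in particular if $p\nmid n$, this says $\Phi_{p,m}=x^m$ and $w_{p,m}=mt/n$.

\begin{theorem}\label{local}
The polynomial $\Phi_{p,m}$ lies in $A_F[x]$ and is monic of degree $m$. For all $C_0,\dots,C_{n-1}\in F$,
\begin{equation}\label{orth}
\min_{\vartheta^n=a}v\Big(\sum_mC_m\Phi_{p,m}(\vartheta)\Big)=\min_m\big(v(C_m)+w_{p,m}\big).
\end{equation}
Hence the elements $\Phi_{p,m}/p^{\lfloor w_{p,m}\rfloor}$ form a basis of the integral closure of $A_F$ in $F[x]/(x^n-a)$.
\end{theorem}

Taking $F=\Q_p$ for every $p$ gives our main result.

\begin{theorem}\label{main}
Let $K=\Q(\theta)$, where $\theta$ is a root of any irreducible polynomial $x^n-a\in\Z[x]$ with $n\ge2$. For $0\le m<n$ put
\[
D_m=\prod_{p\mid na}p^{\lfloor w_{p,m}\rfloor},
\]
and let $\Psi_m\in\Z[x]$ be a monic polynomial of degree $m$ with $\Psi_m\equiv\Phi_{p,m}\pmod{p^{\lfloor w_{p,m}\rfloor}}$ for every $p\mid D_m$. Then
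\[
\left\{\frac{\Psi_m(\theta)}{D_m}\ \bigg|\ 0\le m\le n-1\right\}
\]
is an integral basis of $K$, and $A_K/\Z[\theta]\cong\bigoplus_m\Z/D_m\Z$.
\end{theorem}

The polynomials $\Psi_m$ are supplied by the Chinese remainder theorem. The integer $a$ need not be $n$-th power free. The same formulas apply over other base fields, although we do not treat base fields ramified at a prime dividing $n$.

\begin{theorem}\label{rel}
Let $L$ be a number field with discriminant prime to $n\ge2$, and let $K=L(\theta)$, where $\theta$ is a root of an irreducible polynomial $x^n-a\in A_L[x]$. For a prime $\mathfrak p\mid n$ of $L$ define $\Phi_{\mathfrak p,m}$ and $w_{\mathfrak p,m}$ by \eqref{Phi} with $F=L_{\mathfrak p}$. For $\mathfrak p\nmid n$ put $\Phi_{\mathfrak p,m}=x^m$ and $w_{\mathfrak p,m}=mv_{\mathfrak p}(a)/n$. Let $\mathfrak D_m=\prod\mathfrak p^{\lfloor w_{\mathfrak p,m}\rfloor}$, and let $\Psi_m\in A_L[x]$ be monic of degree $m$ and congruent to each $\Phi_{\mathfrak p,m}$ modulo $\mathfrak p^{\lfloor w_{\mathfrak p,m}\rfloor}$. Then
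\[
A_K=\bigoplus_{m=0}^{n-1}\mathfrak D_m^{-1}\Psi_m(\theta).
\]
\end{theorem}

Summing the exponents of the denominators extends the discriminant formula of \cite{JKSd} to all pure fields. We claim no novelty for the discriminant in prime power degree (see \cite{Kra}). The special role of the congruence $u\equiv1-t$ is also visible in the conductors of \cite{CM}.

\begin{theorem}\label{disc}
Let $K$ be as in Theorem \ref{main} and let $p$ be a prime. Put $d=\min\{r,c\}$, $g=\gcd(n_s,t)$ and $g'=\gcd(n_s,(p-1)t)$. The discriminant $d_K$ has the sign of $(-1)^{(n-1)(n-2)/2}a^{n-1}$, and
\[
v_p(d_K)=ns-2\sum_{j=1}^dn_j+(n_s-g)+d(n_s-g')+\Delta .
\]
Here $\Delta=n-n_s$ if $c=0$, and $\Delta=0$ if $c=s$. For $0<c<s$,
\[
\Delta=\begin{cases}
2(n_c-n_s)&\text{if } r\ge c\text{ and }4\nmid p^c,\\
n_s-n_c&\text{if } p>2\text{ and }u\equiv1-t\pmod{p^{c+1}},\\
-n_c&\text{if } p^c=2\text{ and }u\equiv3\pmod 8,\\
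-n_c-n_s-g&\text{if } p^c=2\text{ and }u\equiv7\pmod 8,\\
n_c-2n_s&\text{if } 4\mid p^c\text{ and }r=c,\\
n_c-3n_s-g&\text{if } 4\mid p^c\text{ and }r>c,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Our last theorem determines the period when the non-squarefree part of $a$ is arbitrary but fixed. For $a_0=1$ it gives the period $n\prod_{p\mid n}p$ of \cite{JKS,ND}.

\begin{theorem}\label{period}
Fix $n\ge2$ and an integer $a_0\ne0$. For $p\mid n$ let $\kappa_p$ be the number $\kappa$ attached to $s=v_p(n)$ and $t=v_p(a_0)$, and put $\mathcal M=\prod_{p\mid n}p^{\kappa_p}$. Let $a_1,a_1'\ne\pm1$ be squarefree integers prime to $na_0$, and let $\theta^n=a_0a_1$ and $\theta'^n=a_0a_1'$. If $a_1\equiv a_1'\pmod{\mathcal M}$, then for every $R\in\Q[x]$ of degree less than $n$, the number $R(\theta)$ is an algebraic integer if and only if $R(\theta')$ is. Every modulus with this property is a multiple of $\mathcal M$.
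\end{theorem}

We illustrate Theorem \ref{main} with two fields for which (H) fails.

\begin{example}
Let $\theta^{36}=108=2^23^3$, so that (H) fails at both primes.

At $p=2$ we have $c=1$, $N=2$, $B=2$, $X=x^9$ and $u=27$. This is case (T5) with $\delta=1$, so $BU_1=x^{18}+2x^9-2$ and $\nu_1=5/4$.

At $p=3$ we have $c=1$, $N=3$, $B=3$, $X=x^4$ and $u=4$. This is case (T2) with $\pi=3$, $\ell=1$ and $k=2$, so $B^JU_J=(x^{12}-3x^4-3)^J$ and $\nu_J=4J/9$.

The denominators are
\[
\begin{array}{c|cccccc}
m&0\text{--}11&12\text{--}17&18&19\text{--}25&26\text{--}31&32\text{--}35\\\hline
D_m&1&3&12&36&108&216
\end{array}
\]
and one may take
\[
\Psi_m=81x^{m\bmod18}(x^{18}+2x^9-2)^{\lfloor m/18\rfloor}-80x^{m\bmod12}(x^{12}-3x^4-3)^{\lfloor m/12\rfloor}.
\]
Thus $[A_K:\Z[\theta]]=2^{40}3^{51}$ and $d_K=-2^{62}3^{75}$.
\end{example}

\begin{example}
Let $\theta^9=54$. At $p=3$ we have $B=-3$ and $u=-2$. This is case (T2) with $\pi=-3$ and $\ell=2$, so $\nu_J=5J/9$. With $\alpha=\theta^3+3\theta+3$, an integral basis is
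\[
1,\ \theta,\ \theta^2,\ \frac\alpha3,\ \frac{\theta\alpha}3,\ \frac{\theta^2\alpha}9,\ \frac{\alpha^2}{27},\ \frac{\theta\alpha^2}{27},\ \frac{\theta^2\alpha^2}{27},
\]
and $d_K=2^83^{16}$, in agreement with \cite{JS}. The same field is generated by $\theta^2$, a root of $x^9-4\cdot3^6$. In general, for $n=9$ and $t=6$ the case $\ell=2$ occurs when $a/3^6\equiv\pm4\pmod9$. So for $t=6$ the classes $\pm2$ and $\pm4$ should be interchanged in the index formula of the arXiv version of \cite{JS}.
\end{example}

\section{Proof of Lemmas \ref{L1} and \ref{L2}.}

We write $O(\alpha)$ for an element of valuation at least $v(\alpha)$, and $\alpha\sim\alpha'$ when $v(\alpha/\alpha'-1)>0$. Three simple observations will be used repeatedly.

\smallskip
\noindent(R1) Suppose that $CX^j$ has valuation $0$, where $C\in\overline F$ and $v(C)\in\frac1{p-1}\Z$. Then $N\mid j$, so $CX^j$ is a constant times a power of $y$. Its residue is therefore the same at all roots.

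\smallskip
\noindent(R2) A family remains reduced on $\Theta$ if a member is changed by a polynomial whose valuation on $\Theta$ exceeds the weight of that member. It also remains reduced, with the evident shift of weights, if one member is multiplied by a monomial, or if all members are multiplied by a polynomial of constant finite valuation on $\Theta$.

\smallskip
\noindent(R3) Let a family satisfying (i) on $\Theta$ be partitioned into an ordered list of subfamilies. Suppose that each subfamily is reduced on a subset of $\Theta$ on which all members of the later subfamilies have valuation greater than their weights. Then the whole family is reduced on $\Theta$. To check (ii), evaluate the sum on the subset belonging to the first subfamily that occurs in it.

\smallskip
We begin with the valuations of the polynomials \eqref{phipsi}.

\begin{lemma}\label{values}
Let $(q,e,\Pi)$ be admissible and let $\pi\in\Pi$. At a root where $y^q\equiv1+\pi\pmod{\pi^2}$ we have $z^q\sim\pi$. If $q,N>1$, then at such a root
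\[
v(\phi_\pi)=\frac{\sigma_k}e,\qquad v(\psi_\pi)=\frac{P\sigma_k}e+\frac{\ell}{eqN},
\]
while $v(\phi_{\pi'})=1/(eq)$ and $v(\psi_{\pi'})=P/(eq)$ for $\pi'\in\Pi\setminus\{\pi\}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{zq}
z^q=\pi+O(\pi^2)-\sum_{0<i<q}\binom qiz^i .
\end{equation}
The sum has valuation greater than $1\ge v(\pi)$. Hence $z^q\sim\pi$ and $v(z)=1/(eq)$.

Now let $q,N>1$. Since $\ell<p$, the integer $\ell$ is a unit and $\ell+1\le q$. In particular $\pi$ and $p$ are $O(z^{\ell+1})$. Put $\varpi=[1/N]_\pi$. From $(\omega_\pi X)^N=\pi^{e\tau}y$ we get
\begin{equation}\label{varpi}
[\sigma]_\pi\in\varpi^{N\sigma}y^{\Z},\qquad \pi=\varpi^N(1+z)^{-\alpha},
\end{equation}
where $\alpha$ is an integer with $e\tau\alpha\equiv1\pmod N$. We claim that
\begin{equation}\label{key}
z^q=\varpi^N\big(1+\gamma z^\ell+O(z^{\ell+1})\big).
\end{equation}
If $eq>p$, then $\pi^2\mid q$, and \eqref{zq} gives $z^q=\pi(1+O(z^2))$. If $eq=p$, it gives $z^q=\pi(1-\frac p\pi z+O(z^2))$. Together with \eqref{varpi}, this proves \eqref{key} when $\ell=1$. If $\ell=2$, then $q=p$ is odd and $p/\pi\equiv-\alpha\pmod p$. So, modulo $z^3$,
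\[
\frac{z^q}{\varpi^N}\equiv\Big(1+\alpha z-\frac\alpha2z^2\Big)\Big(1-\alpha z+\frac{\alpha(\alpha+1)}2z^2\Big)\equiv1-\frac{\alpha^2}2z^2,
\]
which is \eqref{key} again.

Choose a compatible system of $p$-power roots of $\varpi$, and choose $z_0=z,z_1,z_2,\dots$ with $z_j^q=z_{j-1}$. For $j\ge1$, the three terms of $z_{j-1}\varpi^{-N/q^j}-1-\gamma^{1/q^j}z_j^\ell$ are integral. The $q^j$-th power of this element is therefore congruent modulo $p$ to $z^q\varpi^{-N}-1-\gamma z^\ell$, and so is $O(z^{\ell+1})$. Thus
\begin{equation}\label{roots}
z_{j-1}=\varpi^{N/q^j}\big(1+\gamma^{1/q^j}z_j^\ell+O(z_j^{\ell+1})\big).
\end{equation}
Put $T_j=\gamma_j\varpi^{N\sigma_j}$. Let $\ell_1=1$ and $\ell_j=\ell$ for $j\ge2$, so that $T_{j+1}=T_j\ell_j\gamma^{1/q^j}\varpi^{N\ell/q^{j+1}}$. We show by induction that
\begin{equation}\label{exp}
z-T_1-\dots-T_{j-1}=T_j\big(1+\ell_j\gamma^{1/q^j}z_j^\ell+O(z_j^{\ell+1})\big).
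\end{equation}
For $j=1$ this is \eqref{roots}. Subtracting $T_j$ from \eqref{exp} leaves $T_j\ell_j\gamma^{1/q^j}z_j^\ell(1+O(z_j))$. Substitute for $z_j^\ell$ the $\ell$-th power of \eqref{roots} with index $j+1$, and note that $z_j=O(z_{j+1}^{\ell+1})$. This gives \eqref{exp} for $j+1$.

By \eqref{varpi}, for $j<k$ we have $\gamma_j[\sigma_j]_\pi=T_j(1+O(z))=T_j+O(z^2)$. Since $\ell\le q-1$,
\[
e\,v(T_kz_k^{\ell+1})=\sigma_k+\frac{\ell+1}{q^{k+1}}\le\Big(\frac2q-\frac1{q^k}\Big)+\frac1{q^k}=e\,v(z^2).
\]
The errors $O(z^2)$ are therefore absorbed by the error term of \eqref{exp} for $j=k$. So $\phi_\pi=T_k(1+\xi)$ with $v(\xi)=\ell/(eq^{k+1})$, and $v(\phi_\pi)=\sigma_k/e$. Further,
\[
\phi_\pi^P=T_k^P(1+\xi^P+O(p)),\qquad \gamma_k^P[P\sigma_k]_\pi=T_k^P(1+O(z)).
\]
As $v(\xi^P)=\ell/(eqN)<v(z)<1$, we obtain $\psi_\pi\sim T_k^P\xi^P$, which has the stated valuation.

Finally let $\pi'\ne\pi$. Then $\pi/\pi'\in W$ has residue different from $1$, and $[\sigma]_{\pi'}^N\sim\pi'^{N\sigma}$. If $k\ge2$, the $N$-th power of $z/[1/q]_{\pi'}$ has the residue of $(\pi/\pi')^{N/q}$, which is not $1$. So $v(z-[1/q]_{\pi'})=1/(eq)$, and both assertions follow because $\sigma_j>1/q$ for $j\ge2$. If $k=1$, then $\phi_{\pi'}=z$ and $\psi_{\pi'}=z^P-[1/N]_{\pi'}$. Here $(z^P/[1/N]_{\pi'})^N\sim\pi/\pi'$, so again there is no cancellation.
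\end{proof}

Next we record the properties of the weights. Put $P'=\max\{1,q/N\}$. Divide the indices $0\le i<fq$ into the $q$ \emph{strings}
\[
\{i,\ i+P',\ \dots,\ i+(f-1)P'\},\qquad (i\bmod fP')<P' .
\]
At each step along a string, $H_i$ is multiplied by $z^{P'}$ and $G_i$ is unchanged. This is clear if $q=1$ or $N=1$. For $k\ge2$ only $i_0$ changes, and for $k=1$ we have $P'=P$, $\phi_\pi=z$ and $\sigma_k=1/q$.

\begin{lemma}\label{weights}
The weights of a standard family have the following properties, where $\varepsilon=1-1/N$.
\begin{itemize}
\item[\rm(a)] Weights belonging to different strings are incongruent modulo $\frac1N\Z$.
\item[\rm(b)] The numbers $N\lambda_i$ run $f/e$ times through $\frac1{eq}\Z/\Z$.
\item[\rm(c)] $0\le G_i\le\ell\varepsilon/(eq)$, and $2\sum_i\lambda_i=\frac fe(fq-1+\ell\varepsilon)$. In the last formula the term $\ell\varepsilon$ is to be omitted when $q=1$.
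\end{itemize}
\end{lemma}

\begin{proof}
Modulo $\Z$, the number $eN\lambda_i$ equals $0$ if $q=1$, and $i/q$ if $N=1$. For $q,N>1$ it equals $i/P+\ell i_2/q$ if $k=1$, and $\ell(i_1/P+i_2/q)$ if $k\ge2$. In each case it is constant on strings, and the $q$ strings give the $q$ elements of $\frac1q\Z/\Z$. This proves (a).

Along a string, $N\lambda_i$ increases in steps of $NP'/(eq)$. This number has order $e$ modulo $\Z$, because $NP'/q$ is an integer and a power of $p$. Hence (b) holds.

For (c) we may assume $q,N>1$. The function $G_i$ is linear in the digits $i_1,i_2$ with nonnegative coefficients, so $G_i\ge0$ and
\[
G_i+G_{fq-1-i}=G_{fq-1}=\frac\ell e\Big(\frac1q-\frac1{q^k}+\frac1{PN}-\frac1{qN}\Big)=\frac{\ell\varepsilon}{eq}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
By Lemma \ref{values} and \eqref{Hi}, we have $v(z)=1/(eq)$ and $v(H_i)=\lambda_i$ at every point of $\Theta$. Consider a sum as in (ii). Valuations of monomials lie in $\frac1N\Z$, so by Lemma \ref{weights}(a) the sum involves only one string. It therefore equals $H_i\sum_jM_j'z^{jP'}$, where $j$ runs over a nonempty subset of $\{0,\dots,f-1\}$, the $M'_j$ are monomials, and each term $M_j'z^{jP'}$ has valuation $\mu-\lambda_i$.

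Fix $\pi_0\in\Pi$ and put $M=[P'/q]_{\pi_0}$ and $Z=z^{P'}/M$. Divide $\sum_j(M_j'M^j)Z^j$ by one of its coefficients $M_j'M^j$. By (R1), the residue of the quotient is the value at the residue of $Z$ of a nonzero polynomial of degree less than $f$, and this polynomial does not depend on the root.

At a root belonging to $\pi$ we have $Z^{q/P'}\sim\pi/\pi_0$. So $Z$ takes at least $f$ distinct residues on $\Theta$. The polynomial cannot vanish at all of them, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
The $p$-th power map is a bijection $1+p^iA_F\to1+p^{i+1}A_F$ for $i\ge1$ if $p$ is odd, and for $i\ge2$ if $p=2$. This gives the existence and uniqueness of $b_0$, together with
\[
v(b_0-1)=r+1-h,\qquad b\equiv b_0\pmod{p^{\kappa-h}}.
\]
For $c>0$ the last modulus is $4Q$ if $p=2$ and $N>1$, and $pQ$ otherwise. Hence replacing $b$ by $b_0$ changes nothing in (T1)--(T7).

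If $p$ is odd and $Q>1$, then $h=r$ and we are in (T2). If $p=2$ and $Q\ge8$, then $h=\max\{0,r-1\}$ and we are in (T2) or (T3). For $Q=1,2,4$ the list is visibly complete, and the cases are disjoint.

Let $\Theta$ be the set of roots with $y^Q=b_0$. Case (T1) is trivial.

\smallskip
\noindent\emph{Cases {\rm(T2)} and {\rm(T3)}.} For $p=2$, the value $\ell=2$ would require $q=2$, $N>1$ and $2\in\Pi$. In (T2) this is the excepted case (T5). In (T3) it is impossible, since $\beta^2+\beta$ is a unit. So both triples are admissible. In (T2), Lemma \ref{L1} applies directly. In (T3), the values of $(y^{Q/2}-1)/2$ on $\Theta$ are the two roots of $Y^2+Y=(b_0-1)/4$. These are congruent to $\beta_1$ and $\beta_2$ modulo $2$, so Lemma \ref{L1} applies again.

\smallskip
\noindent\emph{Case {\rm(T4)}.} The values of $z/2$ on $\Theta$ are the two roots of $Y^2+Y=(b_0-1)/4$. They are integral and have different residues. By (R1), a combination of $1$ and $z/2$ as in (ii) cannot have residue zero for both.

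\smallskip
\noindent\emph{Case {\rm(T5)}.} We use only that $y^2$ is a constant of $F$ on $\Theta$ with $y^2+1\equiv4\delta\pmod8$. Put $\rho=[\frac12]_2$. This is a constant times $X^{N/2}$, and $\rho^2=2y$. Since $z^2=(y^2+1)-2y\sim\rho^2$, we have $z\sim\rho$ and $v(z)=\frac12$. The element $\xi=(y+1+\rho)/(2\rho)$ satisfies
\begin{equation}\label{AS}
\xi^2-\xi=\frac{(y+1)^2-\rho^2}{4\rho^2}=\frac{y^2+1}{4\rho^2}=\frac\delta{\rho^2}+O(1).
\end{equation}

Suppose that $\delta=0$. Then $\xi$ is integral and $\chi=2\rho\xi$. Multiplying a root by a primitive $N$-th root of unity fixes $y$ and changes the sign of $\rho$, so it replaces $\xi$ by $1-\xi$. Thus $\xi$ takes two different residues on $\Theta$, and we conclude as in (T4).

Suppose that $\delta\ne0$, so that $v(\xi)=-\frac12$. Put
\[
\xi_0=\frac{\delta}{\rho^2},\qquad \xi_j=\frac{\delta^{1/2^j}[\frac32-2^{-j}]_2}{2\rho}\quad(1\le j\le s-c).
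\]
Then $v(\xi_j)=-2^{-j}$ and $\xi_1^2=\xi_0$. For $j\ge2$ the quotient $\xi_j^2/\xi_{j-1}$ is a power of $y$, so $\xi_j^2=\xi_{j-1}+O(1)$. Let $\xi'=\chi/(2\rho)=\xi-\sum_{j\ge1}\xi_j$. All cross terms in $\xi'^2$ and all the elements $2\xi_j$ are integral. Hence \eqref{AS} gives
\[
\xi'^2-\xi'=\xi_0+\sum_{j=1}^{s-c}(\xi_{j-1}+\xi_j)+O(1)=\xi_{s-c}+O(1).
\]
So $v(\xi')=-1/(2N)$, and $v(\chi)=\lambda_\chi$ on $\Theta$. As $\lambda_\chi\notin\frac1N\Z$, every sum in (ii) has a single term, and the family is reduced.

\smallskip
\noindent\emph{Cases {\rm(T6)} and {\rm(T7)}.} Write $b_0=b_1^2$ with $b_1\in1+4A_F$. Split $\Theta$ into the sets $\Theta^\pm$ on which $y^2=\pm b_1$. On $\Theta^+$, the pair $1,z$ with weights $0,1$ is reduced by the argument for (T4), and $y^2+1\sim2$. On $\Theta^-$ we have $v(z)=\frac12$, $v(y^2+1)\ge2$ and $y^2-1\sim2$.

In (T6), the pair $1,(y^2+1)z$ is reduced on $\Theta^+$ by (R2), and there $z$ and $z^2$ exceed their weights. On $\Theta^-$ the pair $z,z^2$ is reduced, and $v((y^2+1)z)>2$. Now (R3) applies.

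In (T7) we have $b_1\equiv1+4\delta\pmod8$. On $\Theta^+$ we have $\chi\sim\rho$, so the pair $1,z\chi$ is reduced by (R2). There $v(z)>\frac12$ and
\[
v((y^2-1)\chi)=v(b_1-1)+\tfrac12>1+\lambda_\chi,
\]
whether or not $\delta=0$. On $\Theta^-$, the argument for (T5) shows that the pair $1,\chi$ is reduced and that $z\sim\rho$. So the pair $z,(y^2-1)\chi$ is reduced there by (R2), and $v(z\chi)\ge\frac12+\lambda_\chi>\frac32$. Again (R3) applies.
\end{proof}

\section{Proof of Theorems \ref{local}--\ref{period}.}

\begin{proof}[Proof of Theorem \ref{local}]
Each $[\sigma]_\pi$ has smaller degree than $y$. So $U_J$ has leading term $y^J$, and $\Phi_{p,m}$ is monic of degree $m$. Consider the Gauss valuation on $\overline F[x]$ that gives $x$ the value $t/n$. It is nonnegative on $y$ and on all the $[\sigma]_\pi$ that occur, hence on $U_J$. Therefore the coefficient of $x^i$ in $\Phi_{p,m}$ has valuation at least $(m-i)t/n\ge0$. The same remark shows that all $H_i^{(j)}$ and $H_i^*$ are integral at every root.

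We now prove that $(U_J,\nu_J)$ is reduced on the set of all roots. For $0\le j\le h$ let $\Theta_j$ be the set of roots at which $y^Q/b_0$ is a root of unity of exact order $p^{h-j}$. These sets partition the roots. For $j<h$ call the polynomials \eqref{Ucyc} the $j$-th block. Call $U_0$ together with the polynomials \eqref{Uter} the $h$-th block.

Let $j<h$ and $q=p^{c-j-1}$. On $\Theta_j$ we have $y^q=\zeta b_0^{p^{h-j-1}}$, where $\zeta$ runs through the primitive $p$-th roots of unity. As is well known, the congruence $\zeta\equiv1+\pi\pmod{\pi^2}$ matches these bijectively with the solutions of $\pi^{p-1}=(-1)^pp$. Also $b_0\equiv1\pmod{\pi^2}$. So Lemma \ref{L1} applies to the triple \eqref{cyc} and the set $\Theta_j$, and $v(z)=1/E_j$ on $\Theta_j$. Moreover,
\begin{equation}\label{later}
v(z)\ge2/E_j\quad\text{on }\Theta_l\text{ for }l>j .
\end{equation}
This is clear for $l<h$. For $l=h$ and $p$ odd, use $z^Q\equiv b_0-1\equiv0\pmod p$ and $E_j\ge2Q$. For $l=h$ and $p=2$, the congruence $b_0\equiv1\pmod4$ makes $(y^{Q/2}-1)/2$ integral, so $z^{Q/2}\equiv0\pmod2$, while $E_j\ge Q$.

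Next let $0\le j\le h$ and consider $\eta_j$. On $\Theta_l$ with $l\ge j$ we have $y^{p^{c-j}}=b_0^{p^{h-j}}$. There $\eta_j$ is a constant of $F$ of valuation $j$, by the property of the $p$-th power map recalled in the proof of Lemma \ref{L2}. On $\Theta_l$ with $l<j$ we have $y^{p^{c-j}}=\zeta b_0^{p^{h-j}}$ with $\zeta\ne1$ of $p$-power order. There the denominator of $\eta_j$ has valuation $v(\zeta-1)\le1/(p-1)$, because $v(b-b_0)>1/(p-1)$. The numerator is $u-b^{p^h}$. Hence
\begin{equation}\label{earlier}
v(\eta_j)\ge\kappa-\frac1{p-1}\quad\text{on }\Theta_l\text{ for }l<j .
\end{equation}

If $h>0$, no weight $\nu_J$ exceeds this bound, as we now check using Lemma \ref{weights}(c). The weights \eqref{Ucyc} are less than $h+\frac12$. For odd $p$ the bound is at least $c+\frac12$. The weights \eqref{Uter} then occur only when $h\le c-1$, and they are less than $h+\frac43$. For $p=2$ we have $h\le c-2$, and the bound is at least $c$. The weights \eqref{Uter} are at most $h+2$, except in (T7), where they are at most $h+\frac52$ and the bound is $c+1$.

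We can now compare the blocks on the sets $\Theta_l$.
\begin{itemize}
\item The $j$-th block is reduced on $\Theta_j$, by Lemmas \ref{L1}, \ref{L2} and (R2).
\item On $\Theta_l$ with $l<j$, the members of the $j$-th block satisfy $v(U_J)\ge\nu_J$. This is trivial for $U_0$ and follows from \eqref{earlier} for the others. For $j<h$ the inequality is strict, because of the factor $z$.
\item On $\Theta_l$ with $l>j$, formulas \eqref{phipsi}, \eqref{Hi} and \eqref{later} give $v(H_i^{(j)})\ge i/E_j$. So the members of the $j$-th block satisfy $v(U_J)\ge j+(i+2)/E_j>\nu_J$, since $G_i<1/E_j$.
\end{itemize}
By (R3), applied to the blocks in the order $h,0,1,\dots,h-1$, the whole family is reduced.

Let $w(R)$ denote the minimum of $v(R(\vartheta))$ over all roots $\vartheta$. The $\Phi_{p,m}$ with $n_s\mid m$ are the polynomials $X^iB^JU_J$ with $0\le i<N$. For fixed $J$, the corresponding $N$ numbers $w_{p,m}$ are distinct modulo $\Z$. In a linear combination of these polynomials, the terms minimizing $v(C_m)+w_{p,m}$ therefore form a sum as in (ii). This proves \eqref{orth} for combinations lying in $F[X]$.

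A general combination has the form $R=\sum_{0\le i<n_s}x^iR_i(X)$, and
\begin{equation}\label{avg}
x^iR_i(X)=\frac1{n_s}\sum_{\zeta^{n_s}=1}\zeta^{-i}R(\zeta x).
\end{equation}
Since $n_s$ is a unit and multiplication by $\zeta$ permutes the roots, we get $w(R)=\min_i(it/n+w(R_i))$. This proves \eqref{orth} in general. Finally, $R$ is integral in $F[x]/(x^n-a)$ exactly when $w(R)\ge0$, that is, when $v(C_m)\ge-\lfloor w_{p,m}\rfloor$ for all $m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{rel}]
Let $\mathfrak p$ be a prime of $L$, and let $\varpi$ be a uniformizer of $F=L_{\mathfrak p}$. The ring $A_K\otimes_{A_L}A_F$ is the integral closure of $A_F$ in $F[x]/(x^n-a)$. It has the basis $\Phi_{\mathfrak p,m}(\theta)/\varpi^{\lfloor w_{\mathfrak p,m}\rfloor}$. For $\mathfrak p\mid n$ this is Theorem \ref{local}. For $\mathfrak p\nmid n$ it follows from \eqref{avg} with $n_s=n$, which needs no assumption on ramification.

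By the choice of $\Psi_m$, the elements $\Psi_m(\theta)/\varpi^{\lfloor w_{\mathfrak p,m}\rfloor}$ are integral too. Their matrix with respect to this basis is triangular with ones on the diagonal, so they also form a basis. Thus the two modules in Theorem \ref{rel} have the same completion at every prime, and they are equal.

The case $L=\Q$ gives the basis in Theorem \ref{main}. The description of $A_K/\Z[\theta]$ follows because the $\Psi_m(\theta)$ form a basis of $\Z[\theta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
The discriminant of $x^n-a$ is $(-1)^{(n-1)(n-2)/2}n^na^{n-1}$. This gives the sign. With braces denoting fractional parts, Theorem \ref{main} and \eqref{Phi} give
\begin{equation}\label{d1}
v_p(d_K)=ns+(n-1)t-2\sum_m\lfloor w_{p,m}\rfloor=ns-2n_c\sum_J\nu_J+2\sum_m\{w_{p,m}\}.
\end{equation}
Put $S=2\sum_i\lambda_i^*$. Let $\iota=1$ if $h=c>0$ and $\iota=0$ otherwise. Thus $\iota$ counts the triples \eqref{cyc} with $q=1$. From Lemma \ref{weights}(c) and the identity $\sum_{j<h}jE_j+hQ=\sum_{j=1}^hp^{c-j}$ we obtain
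\begin{equation}\label{d2}
2\sum_J\nu_J=2\sum_{j=1}^hp^{c-j}+p^c-Q-\frac hN+S-\iota\varepsilon .
\end{equation}

Say that a set of indices $J$ has type $E$ if the numbers $N\nu_J$ run once through $\frac1E\Z/\Z$. As $m$ runs through $n_c$ consecutive integers, $mt/n=m\tau/n_c$ runs $g$ times through the subgroup of $\Q/\Z$ of order $Nn_s/g$, which contains $\frac1N\Z/\Z$. So the $n_cE$ numbers $w_{p,m}$ belonging to a set of type $E$ are equally distributed over the subgroup of order $N\operatorname{lcm}(n_s/g,E)$. Each value is taken $\gcd(n_s,tE)$ times. Twice the sum of their fractional parts is therefore $n_cE-\gcd(n_s,tE)$.

By Lemma \ref{weights}(b), the $j$-th block has type $E_j$ for $j<h$. By the same lemma, or by inspection of the weights, the $h$-th block is a union of some number $f^*$ of sets whose types are powers of $p$. Hence $2\sum_m\{w_{p,m}\}=n-hg'-f^*g$. Combining this with \eqref{d1} and \eqref{d2} gives
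\[
v_p(d_K)=ns-2\sum_{j=1}^hn_j+h(n_s-g')+n_c(Q-S)-f^*g+\iota(n_c-n_s).
\]
The values of $S$, $f^*$ and $d$ are listed below. The last column follows by substitution, using $n_c/N=n_s$, and $g'=g$ when $p=2$.
\[
\begin{array}{l|c|c|c|c}
\text{case}&S&f^*&d&\Delta\\\hline
\text{(T1)}&0&1&h&(1+\iota)(n_c-n_s)\\
\text{(T2)}&Q-1+\ell\varepsilon&1&h&(\ell-1)(n_s-n_c)\\
\text{(T3)}&2(Q-1+\varepsilon)&2&h+1&0\\
\text{(T4)}&2&2&h+1&2(n_c-n_s)\\
\text{(T5)},\ \delta\ne0&3-1/N&1&h&-n_c\\
\text{(T5)},\ \delta=0&3&2&h&-n_c-n_s-g\\
\text{(T6)}&7&3&h+2&0\\
\text{(T7)},\ \delta\ne0&9-1/N&3&h+2&n_c-2n_s\\
\text{(T7)},\ \delta=0&9&4&h+2&n_c-3n_s-g
\end{array}
\]
It remains to translate the cases. Case (T1) means $c=0$, or $p$ odd and $r\ge c$. In (T2), $\ell=2$ means that $p$ is odd, $h=c-1$, $c<s$ and $b_0\equiv1-\tau p\pmod{p^2}$. For odd $p$ and $0<c<s$, this is equivalent to $u\equiv1-t\pmod{p^{c+1}}$. In (T4) and (T5) we have $p^c=2$ and $b_0=u$. In (T6) and (T7) we have $p=2$ and $r\ge c\ge2$, and in (T7) $\delta\ne0$ exactly when $r=c$. This gives the stated values of $\Delta$.
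\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Both binomials are irreducible by Eisenstein's criterion. Suppose that $a_1\equiv a_1'\pmod{\mathcal M}$. Primes dividing $a_1a_1'$ divide no $D_m$, and at every other prime the two radicands have the same $t$. If $c=0$, then $\Phi_{p,m}$ and $w_{p,m}$ depend only on $t$. If $c>0$, the radicands have the same $B$ and the same $u$ modulo $p^\kappa$. Hence they have the same $h$, and the same $b$ may be chosen for both. So the same $\Psi_m$ and $D_m$ serve for both fields, and the first assertion follows from Theorem \ref{main}.

Now let $\mathcal M'$ be a positive integer with $v_p(\mathcal M')<\kappa=\kappa_p$ for some $p\mid n$. Then $c>0$. We choose integers $u\equiv u'\pmod{p^{\kappa-1}}$ as follows.
\begin{itemize}
\item If $\kappa=c+1$, take $u=1$ and $u'=1+\beta p^c$ with $p\nmid\beta$. When $c<s$ require also $\beta\not\equiv-\tau\pmod p$, which is possible because $p$ is then odd.
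\item If $\kappa=c+2$, take $(u,u')=(7,3)$ for $c=1$, and $(u,u')=(1,1+2^{c+1})$ for $c\ge2$.
\end{itemize}
By Dirichlet's theorem there are primes $a_1,a_1'$ not dividing $na_0$, both congruent to $1$ modulo the prime-to-$p$ part of $\mathcal M'$, such that $a_0a_1/p^t\equiv u$ and $a_0a_1'/p^t\equiv u'$ modulo $p^\kappa$. Then $a_1\equiv a_1'\pmod{\mathcal M'}$.

By Theorem \ref{disc}, the $p$-adic valuations of the two field discriminants differ by $n_s+g'>0$. Those of the two polynomial discriminants are equal. So $\Z[\theta]$ and $\Z[\theta']$ have different indices in their maximal orders, and $\mathcal M'$ does not have the stated property.
\end{proof}

\end{document}
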